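# The saddlepoint and Laplace approximations have error O(d/n) in log-concave models

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every log-concave distribution on $\mathbb R^d$ and every sample size $n$, the saddlepoint approximation to the density of the sample sum is correct within a factor $e^{Cd/n}$ throughout the interior of the support. The constant $C$ is universal and the rate is optimal. We prove the same rate for the Laplace approximation in the associated exponential families, for conditional and marginal inference, and for the normal approximation to $r^*$.

## 1. Introduction

Let $S$ be a random vector in $\mathbb R^d$ with density $f_S$ and cumulant generating function $K_S$. The saddlepoint approximation of Daniels [5] is
$$\hat f_S(s)=\frac{\exp\{K_S(\hat\theta)-\langle\hat\theta,s\rangle\}}{\det(2\pi K_S''(\hat\theta))^{1/2}},\qquad K_S'(\hat\theta)=s .$$
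If $S$ is a sum of $n$ observations, how large can $d$ be before this approximation, or the Laplace approximation to the posterior, fails?

### Previous results

- Tang and Reid [18] proved relative error $O(d^4/n)$ for both approximations, and $O(d^3/n)$ under further conditions. Their open problems include tail areas, interest parameters of growing dimension, and the role of the prior when $d>n$.
- Anya Katsevich [11] obtained $O(d^2/n)$ for Laplace integrals and showed that this is sharp for general integrands. Katsevich and Katsevich [12] go beyond $d^2\ll n$ by adding correction terms.
- Alexander Katsevich [10] obtained $O(d^2/n)$ for the saddlepoint approximation. His theorem covers isotropic log-concave laws when $d^2/n$ is small and $\hat\theta$ lies in a fixed neighbourhood of the origin.

Uniformity in $s$ was studied in fixed dimension by Jensen [9]. Entropic central limit theorems for log-concave laws, such as [8], control averages and do not give pointwise ratios.

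### New results

Throughout, $C$ and $c$ denote positive universal constants.

**Theorem 1.** Let $S$ be the sum of $n$ independent vectors with a common log-concave density on $\mathbb R^d$. For all $n,d\ge1$ and all $s$ in the interior of the support of $S$,
$$e^{-440\,d/n}\le \frac{f_S(s)}{\hat f_S(s)}\le e^{Cd/n}.$$

No smoothness, conditioning or growth assumption is made. At $n=1$ the upper bound is equivalent to the positive solution of Bourgain's slicing problem. Theorem 1 follows from a result for unequal, possibly degenerate, summands.

**Theorem 2.** Let $X_1,\dots,X_n$ be independent centered log-concave vectors in $\mathbb R^d$, with covariances $\Sigma_i$ and sum $S$. Suppose $\Sigma=\sum\Sigma_i$ is invertible. Put $H_i=\Sigma^{-1/2}\Sigma_i\Sigma^{-1/2}$ and
$$w=\log\big[f_S(0)\det(2\pi\Sigma)^{1/2}\big].$$

(a) We always have $w\ge-440\sum_i\operatorname{tr}H_i^2$.

(b) If $H_i\preceq(\kappa/n)I$ for all $i$, then $w\le C_\kappa d/n$, where $C_\kappa$ depends only on $\kappa$.

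The next theorem covers posteriors under flat, conjugate and Gaussian priors.

**Theorem 3.** Let $K$ be the cumulant generating function of a log-concave density on $\mathbb R^d$. Let $n\ge25$ be real, $Q\succeq0$ and $y\in\mathbb R^d$. Suppose
$$g(\theta)=\langle y,\theta\rangle-nK(\theta)-\tfrac12\langle Q\theta,\theta\rangle$$
has a maximizer $\hat\theta$. Put $H=nK''(\hat\theta)+Q$ and $d_{\rm eff}=\operatorname{tr}(H^{-1}nK''(\hat\theta))\le d$. Then
$$\left|\log\frac{\int e^{g}}{e^{g(\hat\theta)}\det(H/2\pi)^{-1/2}}\right|\le\frac{20\,d_{\rm eff}}n .$$

**Corollary 4.** Take $n$ independent observations from the family $e^{\langle\theta,x\rangle-K(\theta)}f(x)$, with $f$ log-concave. Split $\theta=(\psi,\lambda)$ and $S=(S_1,S_2)$.

(a) For $\psi$ of any dimension, the double saddlepoint approximation $\hat f_S/\hat f_{S_2}$ to the density of $S_1$ given $S_2$ is uniformly correct within a factor $e^{Cd/n}$. So is every conditional tail probability obtained by integrating it.

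(b) For posteriors as in Theorem 3, the Tierney–Kadane approximation [19] to the marginal density of $\psi$ is uniformly correct within a factor $e^{40d/n}$.

(c) For scalar $\psi$, the conditional law given $S_2$ of Barndorff-Nielsen's $r^*$, evaluated at the true $\psi$, is within $Cd/n$ of $N(0,1)$ in total variation.

**Corollary 5.** Let $S=\sum_{j=1}^Nx_jY_j$, where the $x_j$ span $\mathbb R^d$ and the $Y_j$ are independent scalars with log-concave densities. For $s$ in the interior of the support, let $v_j$ be the variance of $Y_j$ under the saddlepoint tilt, and let $h_j=v_jx_j^\top(\sum_l v_lx_lx_l^\top)^{-1}x_j$. Then
$$|\log (f_S(s)/\hat f_S(s))|\le Cd\max_jh_j .$$

For regressions with leverages $O(d/N)$ this is $O(d^2/N)$, with no restriction on $d$.

### Sharpness and scope

For independent exponential coordinates, Stirling's formula gives $f_S/\hat f_S=e^{-dr_n}$ at every point, where $1/(12n+1)<r_n<1/(12n)$. With a flat prior, the ratio in Theorem 3 is $e^{dr_n}$. Thus $d=o(n)$ is necessary and sufficient for the relative errors to vanish over the log-concave class.

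Log-concavity cannot simply be dropped. Let $X=\sqrt W Z$, with $W$ standard exponential and $Z$ an independent standard normal vector. For even $d<2n$, the ratio at $0$ is $\prod_{k=1}^{d/2}(1-k/n)^{-1}\ge e^{d^2/(8n)}$.

The results do not cover discrete data, and no attempt is made to obtain good constants.

The proofs avoid Fourier inversion. The lower bound comes from a maximum principle. The upper bound comes from an entropy inequality for the summands conditioned on their sum. Both are based on Eldan's stochastic localization [7]. Tracking entropy along that process follows [8, 14].

## 2. Tools

Write $\|\cdot\|$ for the Hilbert–Schmidt norm, $h$ for differential entropy and $D(\cdot\|\cdot)$ for relative entropy. We use two recent theorems.

**(Q)** If $\xi$ is isotropic and log-concave and $M$ is symmetric, then $\operatorname{Var}\langle M\xi,\xi\rangle\le8\|M\|^2$.

This is Letwin [15, Theorem 1.2]; see also Chen and Klartag [3]. With another universal constant, it also follows from the Kannan–Lovász–Simonovits theorem [2].

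**(S)** A log-concave density $f$ on $\mathbb R^k$ with covariance $A$ satisfies $\sup f\le e^{Ck}(\det A)^{-1/2}$.

This is the standard functional form of the slicing theorem of Klartag and Lehec [13].

For $\xi$ as in (Q), define
$$T[u]=E[\langle u,\xi\rangle\xi\xi^\top],\qquad T_k=T[e_k],\qquad \Xi[M]=E[\langle M\xi,\xi\rangle\xi\xi^\top]-(\operatorname{tr}M)I-2M .$$
These are the third and fourth cumulants. For a non-isotropic law, they refer to its standardized version. By duality, (Q) gives $\|E[g\,\xi\xi^\top]\|^2\le8Eg^2$ for centered scalar $g$. Also $\langle\Xi[M],M\rangle=\operatorname{Var}\langle M\xi,\xi\rangle-2\|M\|^2$. Hence
$$\|T[u]\|^2\le8|u|^2,\qquad \sum_kT_k^2\preceq8I,\qquad \|\Xi[M]\|\le6\|M\|. \tag{1}$$

If a density $e^{-W}$ satisfies $Q\preceq\nabla^2W\preceq Q'$, the Brascamp–Lieb, Cramér–Rao and Stam inequalities give
$$Q'^{-1}\preceq\operatorname{Cov}\preceq Q^{-1},\qquad \operatorname{Var}g\le E\langle Q^{-1}\nabla g,\nabla g\rangle,\qquad h\ge\tfrac12\log\det(2\pi eQ'^{-1}). \tag{2}$$

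**Theorem 2 implies Theorem 1.** For a log-concave density, $K_S$ has open domain and $K_S'$ maps it bijectively onto the interior of the support. Tilt the summands by $\hat\theta$ and center them. They remain independent, identically distributed and log-concave. For them, $H_i=I/n$ and $w=\log(f_S(s)/\hat f_S(s))$.

**Regularization.** Call a density $e^{-V}$ *regular* if $V$ is smooth and $\epsilon I\preceq\nabla^2V\preceq(\epsilon+L)I$ for some $\epsilon,L>0$.

Given a centered log-concave law, multiply it by $e^{-a|x|^2/2}$, normalize, convolve with $N(0,aI)$ and recenter. The result is regular, and it converges weakly with its moments as $a\downarrow0$. Weak convergence of log-concave densities implies pointwise convergence in the interior of the limiting support [4]. So in Theorem 2 we may assume that each $X_i$ has a regular density $\mu_i=e^{-V_i}$, after replacing $\kappa$ by $2\kappa$.

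Finally, let
$$\mathcal H=\Big\{x\in(\mathbb R^d)^n:\sum x_i=0\Big\},$$
with measure $dx_1\cdots dx_{n-1}$. Then $f_S(0)=\int_{\mathcal H}e^{-\sum V_i(x_i)}$.

## 3. Proof of Theorem 2(a)

Assume $\Sigma=I$. We may also assume $n\ge2$, by appending a zero summand before regularizing.

**Step 1: a functional.** Put $\alpha(t)=(1-t)_+/8$. Put $\gamma(t)=e^2/4+5(1-t)$ for $t\le1$ and $\gamma(t)=e^{2t}/4$ for $t\ge1$.

The variables are a time $t\ge0$, matrices $Q_i\succeq\epsilon e^tI$, a vector $\theta\in\mathcal H$, and densities $\rho_i$ with covariances $A_i$ and means $m=(m_i)\in\mathcal H$. Set
$$W_i(x)=V_i(x)+\tfrac12\langle(Q_i-\epsilon I)x,x\rangle-\langle\theta_i,x\rangle,\qquad Y_i=(Q_i+\alpha A_i^{-1})^{-1},$$
$$\mathcal G=\log\int_{\mathcal H}e^{-\sum W_i}+\sum_i\Big[\int W_i\rho_i-h(\rho_i)+\frac{e^t}2\operatorname{tr}A_i+\gamma\operatorname{tr}Y_i^2\Big]+\frac d2(\log2\pi-1-t).$$
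At the starting point $t=0$, $Q_i=\epsilon I$, $\theta=0$, $\rho_i=\mu_i$, we have $Y_i\preceq8\Sigma_i$. So there
$$\mathcal G\le g_0:=w+440\sum\operatorname{tr}\Sigma_i^2 .$$
We must show $g_0\ge0$.

**Step 2: an a priori bound.** With $\beta_t=Le^{-t}/\epsilon$, we have $Q_i\preceq\nabla^2W_i\preceq(1+\beta_t)Q_i$. Expanding around $m$ gives
$$\log\int_{\mathcal H}e^{-\sum W_i}\ge-\sum W_i(m_i)+\tfrac12\sum\log\det(2\pi Q_i^{-1})-\tfrac12\log\det\Big(2\pi\sum Q_i^{-1}\Big)-\tfrac{nd}2\beta_t,$$
$$\int W_i\rho_i-h(\rho_i)\ge W_i(m_i)+\tfrac12\operatorname{tr}(Q_iA_i)-\tfrac12\log\det(2\pi eA_i).$$
Writing $N_i=e^tQ_i^{-1}$, we obtain
$$\begin{aligned}\mathcal G\ge{}&\sum_i\Big[\tfrac12\operatorname{tr}((Q_i+e^tI)A_i)-\tfrac12\log\det(Q_iA_i)-\tfrac d2+\gamma\operatorname{tr}Y_i^2\Big]\\&-\tfrac12\log\det\sum N_i-\tfrac d2-\tfrac{nd}2\beta_t .\end{aligned}$$
This has two consequences. First, since $N_i\preceq I/\epsilon$, the functional is bounded below, and
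$$\mathcal G\le g_0+1\quad\Longrightarrow\quad b^{-1}Q_i\preceq A_i^{-1}\preceq bQ_i, \tag{3}$$
where $b$ depends only on $n,d,\epsilon,L,g_0$.

Second, for $t\ge1$, the minimum of the $i$th bracket over $A_i$ is
$$\tfrac12\log\det(I+N_i)+\tfrac14\operatorname{tr}N_i^2\ge\tfrac12\operatorname{tr}N_i.$$
Since $\operatorname{tr}N-\log\det N\ge d$ for $N\succ0$,
$$\mathcal G\ge-\tfrac{nd}2\beta_t\qquad(t\ge1). \tag{4}$$

**Step 3: a minimizer.** Fix $\tau>1$ and $0<\eta\le\min(1,\epsilon/(2nd\tau))$. Minimize
$$\mathcal G_\eta=\mathcal G+\eta|m|^2-2\eta ndt/\epsilon$$
subject to $0\le t\le\tau$ and $\epsilon e^tI\preceq Q_i\preceq\epsilon e^{\Omega t}I$. The constant $\Omega\ge1$ is chosen in Step 5.

The minimum is attained. Along a minimizing sequence with $\mathcal G_\eta\le g_0$, Step 2 bounds $m$ and the $A_i$. The first term of $\mathcal G$ is uniformly convex in $\theta$ by (2), so $\theta$ is bounded too. Pass to a weakly convergent subsequence. The means converge, relative entropy is lower semicontinuous, and covariances can only decrease in the limit. The last fact suffices because
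$$\phi_i(A)=\tfrac12e^t\operatorname{tr}A+\gamma\operatorname{tr}(Q_i+\alpha A^{-1})^{-2}$$
is increasing in $A$.

We show that the minimizer has $t=\tau$. Then (4) gives $g_0\ge-\frac{nd}2\beta_\tau-2\eta nd\tau/\epsilon$. Letting $\eta\to0$ and then $\tau\to\infty$ completes the proof.

**Step 4: optimality conditions.** Work at the minimizer, and put $G_i=2\nabla\phi_i(A_i)\succeq e^tI$.

Among densities with mean $m_i$, covariance is affine in the density and $-h$ is convex. So $\rho_i$ also minimizes $\int W_i\rho-h(\rho)+\frac12\operatorname{tr}(G_i\operatorname{Cov}\rho)$ in this class. Hence, for some $\zeta_i$,
$$\rho_i(x)\propto\exp\{-W_i(x)-\tfrac12\langle G_ix,x\rangle+\langle\zeta_i,x\rangle\}.$$
Thus $\rho_i$ is log-concave, and (2) gives
$$A_i^{-1}\succeq Q_i+e^tI. \tag{5}$$

Drop the index $i$. For any $\rho'$ with mean $m'$ and covariance $A'$,
$$\int W\rho'-h(\rho')+\phi(A')=D(\rho'\|\rho)-\tfrac12\langle Gm',m'\rangle+\langle\zeta,m'\rangle+\big[\phi(A')-\tfrac12\operatorname{tr}GA'\big]+\text{const}.$$
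Let $\rho'$ be the exponential tilt of $\rho$ with mean $m+sv$. At $s=0$, the second derivative of $D(\rho'\|\rho)$ is $\langle A^{-1}v,v\rangle$, and $\dot A=A^{1/2}T[A^{-1/2}v]A^{1/2}$.

The bracket is stationary at $A$. Moreover,
$$Y=Q^{-1}-\alpha Q^{-1}(A+\alpha Q^{-1})^{-1}Q^{-1}$$
is operator concave in $A$. So the second derivative of the bracket is at most
$$\langle Bv,v\rangle:=2\gamma\|\dot Y\|^2=2\gamma\alpha^2\big\|YA^{-1/2}T[A^{-1/2}v]A^{-1/2}Y\big\|^2 .$$
Apply $\operatorname{tr}(MT_kMT_k)\le\operatorname{tr}(M^2T_k^2)$ with $M=A^{-1/2}Y^2A^{-1/2}$, then (1), and then $\alpha A^{-1}\preceq Y^{-1}$. This gives
$$\operatorname{tr}(BA)\le16\gamma\alpha^2\|YA^{-1}Y\|^2\le16\gamma\alpha\operatorname{tr}(Y^3A^{-1}). \tag{6}$$

Define $R=\operatorname{diag}(R_i)$ by
$$R_i=A_i^{-1}-e^tI+\mathbf 1_{t<1}\,e^{2t}A_i+B_i+2\eta I .$$
Let $\mathbf A$ be the covariance of the law proportional to $e^{-\sum W_i}$ on $\mathcal H$. Stationarity in $\theta$ says that this law has mean $m$. Varying $\theta$ along $u\in\mathcal H$ and $m$ along $v\in\mathcal H$, second-order optimality gives
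$$\langle\mathbf Au,u\rangle-2\langle u,v\rangle+\langle Rv,v\rangle\ge0 .$$
Taking $u=\mathbf A^{-1}v$ shows that $R\succeq\mathbf A^{-1}$ on $\mathcal H$. Therefore
$$\operatorname{tr}(R\mathbf A)\ge(n-1)d. \tag{7}$$

**Step 5: moving forward in time.** By (3), (5), (6) and $A_i,Y_i\preceq I/\epsilon$,
$$Q_i+2\eta I\preceq R_i\preceq\Omega Q_i$$
for a constant $\Omega$ depending only on $b,d,\epsilon$. This is our choice of $\Omega$.

Suppose $t<\tau$. Then $(t+s,Q_i+sR_i)$ is feasible for small $s>0$. Keep $\theta$ and $\rho$ fixed along this path. The terms involving $W_i$ have derivative $-\frac12\operatorname{tr}(R\mathbf A)+\frac12\sum\operatorname{tr}(R_iA_i)$. By (7) and $\operatorname{tr}A_i\le d/\epsilon$, the right derivative of $\mathcal G_\eta$ is strictly less than
$$\sum_i\Big[\tfrac12\mathbf 1_{t<1}e^{2t}\operatorname{tr}A_i^2+\gamma'\operatorname{tr}Y_i^2+\tfrac12\operatorname{tr}(B_iA_i)-2\gamma\operatorname{tr}\big(Y_i^3(R_i+\alpha'A_i^{-1})\big)\Big].$$
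Each bracket is nonpositive:

- If $t\ge1$, then $B_i=0$, $\gamma'=2\gamma$ and $R_i\succeq Q_i=Y_i^{-1}$.
- If $t<1$, then $A_i\preceq\frac98Y_i$ by (5), and $\gamma'=-5$. So the first two terms have nonpositive sum. Also $R_i\succeq\frac34A_i^{-1}$, because $1-x+x^2\ge\frac34$. By (6), the last two terms total at most $(1-\frac54)\gamma\operatorname{tr}(Y_i^3A_i^{-1})$.

This contradicts minimality, so $t=\tau$. ∎

## 4. An entropy inequality on $\mathcal H$

For a density $\nu$ on $\mathcal H$, let $\nu_i$ be the law of $x_i$, with covariance $A_i$. Put $\bar A=\frac1n\sum A_i$ and
$$\mathcal Y(\nu)=\sum_ih(\nu_i)-h(\nu)-\tfrac12\log\det(2\pi n\bar A).$$
A superscript $F$ denotes compression to a subspace $F$.

**Proposition 6.** There is a universal $n_0$ such that the following holds for $n\ge n_0$. Let $\nu$ be regular on $\mathcal H$. Let $F\subset\mathbb R^d$ have codimension $j$, and suppose $\bar A^F\succeq\frac12I$ and $A_i^F\preceq n^{1/10}I$ for all $i$. Then
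$$\mathcal Y(\nu)\ge-C\Big(\frac dn+\frac1{n^2}\sum_i\|A_i^F\|^2+j\log n\Big).$$

We first need a refinement of (1).

**Lemma 7.** If $e^{-W}$ has $\nabla^2W\succeq Q\succ0$ and covariance $A$, then $\sum_k\|T_k\|^2\le80\delta$, where $\delta=\operatorname{tr}(I-QA)$.

*Proof.* Take $Q=I$, mean zero and $A=\operatorname{diag}(a_k)$. By (2), the bilinear form $E\langle\nabla g,\nabla g'\rangle-\operatorname{Cov}(g,g')$ is nonnegative. Cauchy–Schwarz for this form, applied to $x_k$ and $\langle Mx,x\rangle$, gives $\|E[x_kxx^\top]\|^2\le4(1-a_k)$.

So the entries of $T$ whose three indices all have $a_k\ge\frac12$ contribute at most $32\delta$. There are at most $2\delta$ other indices. By (1), the remaining entries contribute at most $3\cdot8\cdot2\delta$. ∎

### Proof of Proposition 6

**Step 1: the process.** Let
$$\nu_t(x)\propto\exp\{\langle y_t,x\rangle-\tfrac12\langle(Q_t-\epsilon I)x,x\rangle\}\,\nu(x),\qquad y_0=0,\quad Q_0=\epsilon I.$$
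Write $m$, $\mathbf A$ and $E_t$ for its mean, covariance and expectation, and put $\xi=\mathbf A^{-1/2}(x-m)$. The symbols $A_i,\bar A,T$ now refer to $\nu_t$.

Let $p_ix=x_i$. Let $\pi_i$ be the orthogonal projection of $\mathcal H$ onto the range of $\mathbf A^{1/2}p_i^\top$, so that $x_i$ and $\pi_i\xi$ determine each other. Fix a smooth $\chi$ with $\mathbf 1_{[3,\infty)}\le\chi\le\mathbf 1_{[2,\infty)}$, and set
$$\Pi=\sum_i\pi_i,\qquad J=\chi(\Pi),\qquad u_k=(I+J)^{1/2}e_k .$$
For a Brownian motion $B$ in $\mathcal H$, with expectation $\mathbb E$, solve
$$\dot Q=\mathbf A^{-1/2}(I+J)\mathbf A^{-1/2},\qquad dy=\dot Qm\,dt+\mathbf A^{-1/2}(I+J)^{1/2}dB .$$
This is Eldan's process, accelerated in directions where the blocks are strongly correlated.

The coefficients are locally Lipschitz. By (2), $Q\preceq\dot Q\preceq2(Q+LI)$ and $m$ grows at most linearly in $y$. So the solution is global. On bounded time intervals the $\nu_t$ are uniformly regular, so the stochastic integrals below are true martingales. Itô's formula gives
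$$d\nu_t=\nu_t\sum_k\langle\xi,u_k\rangle dB_k,\qquad d\mathbf A=\mathbf A^{1/2}\Big(\sum_kT[u_k]\,dB_k-(I+J)\,dt\Big)\mathbf A^{1/2}. \tag{8}$$
For any linear map $\Gamma$ into symmetric matrices, diagonalizing $J$ shows that
$$\sum\Gamma(e_k)^2\preceq\sum\Gamma(u_k)^2\preceq2\sum\Gamma(e_k)^2.$$
We use this without further comment.

**Step 2: the terminal value.** Let $\Delta$ denote relative entropy with respect to the Gaussian of the same mean and covariance. The drift of $\delta_t=\operatorname{tr}(I-Q\mathbf A)$ is
$$-\operatorname{tr}\big((I+J)(I-\mathbf A^{1/2}Q\mathbf A^{1/2})\big)\le-\delta_t,$$
so $\mathbb E\delta_t\le nde^{-t}$.

By (8), $h(\nu_t)$ has drift $-\frac12\operatorname{tr}(I+J)$. Hence $\Delta(\nu_t)$ has drift $-\frac14\sum\|T[u_k]\|^2\ge-40\delta_t$, by Lemma 7. Since $Q_t\succeq\epsilon e^tI$, (2) shows that $\Delta(\nu_t)\to0$ uniformly. Therefore $\mathbb E\Delta(\nu_t)\le40nde^{-t}$.

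For any regular $\nu$, let $\gamma_i$ be the Gaussian matching $\nu_i$. Gibbs' inequality against the density proportional to $\prod\gamma_i$ on $\mathcal H$ gives
$$h(\nu)\le\sum h(\gamma_i)-\tfrac12\log\det(2\pi n\bar A).$$
Thus $\mathcal Y(\nu)\ge-\sum\Delta(\nu_i)\ge-n\Delta(\nu)$. At time $\tau=3\log n$,
$$\mathbb E\mathcal Y(\nu_\tau)\ge-40d/n. \tag{9}$$

**Step 3: the drift of $\mathcal Y$.** Write $E_t[\xi\mid x_i]=\pi_i\xi+r_i$. The remainder $r_i=E_t[(I-\pi_i)\xi\mid x_i]$ is centered and uncorrelated with $\pi_i\xi$. Define
$$\sigma=\operatorname{tr}(J\Pi)+\sum_iE_t|r_i|^2 .$$
By (8), the entropy of the $i$th marginal has drift $-\frac12E_t|(I+J)^{1/2}(\pi_i\xi+r_i)|^2$. We have $\operatorname{tr}\Pi-\dim\mathcal H=d$ and $J(\Pi-I)\succeq\frac12J\Pi$. So $\sum h(\nu_i)-h(\nu)$ has drift at most $-\frac d2-\frac\sigma4$.

Let
$$\mathcal E(X)=\frac1n\sum_i\bar A^{-1/2}p_i\mathbf A^{1/2}X\mathbf A^{1/2}p_i^\top\bar A^{-1/2}.$$
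Applying Itô's formula to $\log\det\bar A$, we get
$$\operatorname{drift}\mathcal Y\le-\tfrac14\sigma+\tfrac12\operatorname{tr}\mathcal E(J)+\tfrac14\sum_k\|\mathcal E(T[u_k])\|^2 .$$
The map $\mathcal E$ is positive and unital, so Kadison's inequality gives $\mathcal E(X)^2\preceq\mathcal E(X^2)$. Hence $\sum\mathcal E(T[u_k])^2\preceq16I$ and $\mathcal E(J)\preceq I$.

With $P_F$ the projection onto $F$, define
$$b_i=e^{t/2}P_Fp_i\mathbf A^{1/2},\qquad a_i=b_ib_i^\top,\qquad \mathcal Z(X)=\frac1n\sum_ib_iXb_i^\top,\qquad Z=\mathcal Z(I).$$
Then $b_i=b_i\pi_i$, and
$$da_i=\sum_kb_iT[u_k]b_i^\top dB_k-b_iJb_i^\top dt. \tag{10}$$

Let $j_t$ count the eigenvalues of $Z$ below $\frac14$, and let $F_t\subset F$ be the span of the remaining eigenvectors. The subspace $\bar A^{1/2}F_t$ has codimension $j+j_t$. The compression of $\mathcal E(X)$ to it is orthogonally equivalent to
$$(Z^{F_t})^{-1/2}\mathcal Z(X)^{F_t}(Z^{F_t})^{-1/2}.$$
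Using the operator bounds on its orthogonal complement, we obtain
$$\operatorname{drift}\mathcal Y\le-\tfrac14\sigma+2\operatorname{tr}\mathcal Z(J)+4\sum_k\|\mathcal Z(T[u_k])\|^2+9(j+j_t). \tag{11}$$
The term $-\sigma/4$ will absorb the dependence between blocks.

**Step 4: moments of the blocks.** For each integer $q\ge2$,
$$\sup_t\mathbb E\operatorname{tr}a_i(t)^q\le C_q\operatorname{tr}a_i(0)^q. \tag{12}$$
Indeed, by (1) and (10), the drift of $\operatorname{tr}a_i^q$ is at most $8q(q-1)\operatorname{tr}a_i^q$. This handles $t\le1$.

For $t\ge1$, use $\dot Q\succeq\mathbf A^{-1}\succeq Q$ and operator convexity of the inverse:
$$\mathbf A_t\preceq Q_t^{-1}\preceq e^{1-t}Q_1^{-1}\preceq e^{1-t}\int_0^1\mathbf A_s\,ds .$$
Thus $a_i(t)\preceq e\int_0^1a_i(s)\,ds$, which proves (12).

Put $M=n^{1/5}$ and
$$\varrho=\frac1n\sum_i\operatorname{tr}\big(a_i^2\mathbf 1_{a_i>M}\big)+\frac{M^2}n\sigma .$$
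Write $\bar\sigma=\mathbb E\int_0^\tau\sigma\,dt<\infty$ and $\bar\varrho=\mathbb E\int_0^\tau\varrho\,dt$. Taking $q=24$ in (12) gives
$$\bar\varrho\le C\tau d/n^2+n^{-3/5}\bar\sigma. \tag{13}$$
Splitting the spectrum of $a_i$ at $M$ gives
$$\operatorname{tr}\mathcal Z(J)\le\varrho,\qquad \frac1n\sum_i\operatorname{tr}(a_ib_iJb_i^\top)\le\varrho. \tag{14}$$

**Step 5: splitting the noise.** Let $\ell_i=\mathbf 1_{a_i\le M}\,b_i$ and $P=\mathbf 1_{\Pi\le3}$. Write $\mathcal Z(T[u])=\Gamma(u)+\Gamma'(u)$, where
$$\Gamma(u)=\frac1n\sum_i\ell_iT[\pi_iPu]\ell_i^\top .$$
Then $\Gamma'(u)$ is the average over $i$ of
$$\big(b_iT[u]b_i^\top-\ell_iT[u]\ell_i^\top\big)+\ell_iT[(I-\pi_i)u]\ell_i^\top+\ell_iT[\pi_i(I-P)u]\ell_i^\top .$$
We bound the squared norms of these three terms, summed over $u=e_k$.

- In an eigenbasis of $a_i$, the first term involves only pairs of eigenvalues whose maximum exceeds $M$. By (1), it contributes at most $16\operatorname{tr}(a_i^2\mathbf 1_{a_i>M})$.
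- Since $\pi_iT[(I-\pi_i)e_k]\pi_i=E_t[\langle r_i,e_k\rangle(\pi_i\xi)(\pi_i\xi)^\top]$, the dual form of (Q) bounds the second contribution by $8M^2E_t|r_i|^2$.
- By (1) and $I-P\preceq J$, the third contributes at most $8M^2\operatorname{tr}(\pi_iJ)$.

Hence
$$\sum_k\|\Gamma'(u_k)\|^2\le96\varrho. \tag{15}$$

For $\Gamma$, note that $\sum_i|\pi_iPu|^2\le3|u|^2$. Apply Cauchy–Schwarz to the functional $u\mapsto\langle v',\Gamma(u)v\rangle$, and sum over an orthonormal basis of vectors $v'$. This gives
$$\sum_k\Gamma(u_k)^2\preceq\frac6{n^2}\sum_{i,k}(\ell_iT_k\ell_i^\top)^2\preceq\frac{48M^2}nI. \tag{16}$$
Itô's formula for $\operatorname{tr}a_i^2$ gives
$$\mathbb E\int_0^\tau\sum_k\|b_iT[u_k]b_i^\top\|^2dt\le\mathbb E\operatorname{tr}a_i(\tau)^2+2\mathbb E\int_0^\tau\operatorname{tr}(a_ib_iJb_i^\top)\,dt .$$
Combining this with (12), (14), (15) and the first inequality of (16),
$$\mathbb E\int_0^\tau\sum_k\|\mathcal Z(T[u_k])\|^2dt\le\frac C{n^2}\sum_i\|a_i(0)\|^2+C\bar\varrho. \tag{17}$$

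**Step 6: small eigenvalues.** By (10),
$$Z_t=Z_0+N_t+N_t'-\int_0^t\mathcal Z(J)\,ds,$$
where $N$ and $N'$ are the martingales with coefficients $\Gamma(u_k)$ and $\Gamma'(u_k)$. Since $Z_0\succeq\frac12I$, the min–max principle gives
$$j_t\le12^4\operatorname{tr}N_t^4+12^2\|N_t'\|^2+12\int_0^t\operatorname{tr}\mathcal Z(J)\,ds .$$
Put $v=48M^2/n$. By (16), $\mathbb E\operatorname{tr}N_t^2\le dvt$, and $\operatorname{tr}N_t^4$ has drift at most $6v\operatorname{tr}N_t^2$. So $\mathbb E\operatorname{tr}N_t^4\le3dv^2t^2$. With (14) and (15),
$$\mathbb E\int_0^\tau j_t\,dt\le C\big(d\tau^3n^{-6/5}+\tau\bar\varrho\big). \tag{18}$$

Now integrate (11), and use (9), (13), (14), (17) and (18):
$$\mathcal Y(\nu)\ge\Big(\frac14-C\tau n^{-3/5}\Big)\bar\sigma-C\Big(\frac dn+\frac1{n^2}\sum_i\|a_i(0)\|^2+j\tau\Big).$$
The coefficient of $\bar\sigma$ is nonnegative for $n\ge n_0$. ∎

## 5. Proof of Theorem 2(b)

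We need to know that changing a covariance costs relative entropy. Part (ii) below uses quadratic tilts, a device used for small-ball estimates by Brazitikos and by Brazitikos and Milman (see the account in [14]).

**Lemma 8.** Let $\mu$ be isotropic and log-concave on $\mathbb R^d$. Let $\rho$ be log-concave with covariance $A$, and let $D=D(\rho\|\mu)<\infty$.

(i) For $\lambda$ above a universal constant, $A$ has at most $CD/\sqrt\lambda$ eigenvalues $\ge\lambda$.

(ii) $\operatorname{tr}(I-A)_+\le C\sqrt{dD}$.

(iii) $\operatorname{tr}(-\log A)_+\le C(\sqrt{dD}+D)$.

*Proof.* We may pass to marginals, since this decreases $D$.

(i) Project onto the relevant eigenspace, of dimension $k$. Write $\mu=e^{-V}$ there, and let $v_0=\min V\le h(\mu)\le Ck$. Define $s$ by $h(\rho)=v_0+k(1+s)$. Applying (S) to $\rho$ gives $s\ge\frac12\log\lambda-C$.

For $\beta=e^{-s}\le1$, convexity gives $\int e^{-\beta(V-v_0)}\le\beta^{-k}e^{v_0}$. Gibbs' inequality then yields
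$$h(\rho)\le\beta E_\rho(V-v_0)+ks+v_0.$$
So $E_\rho(V-v_0)\ge ke^s$, and $D\ge k(e^s-1-s)\ge ck\sqrt\lambda$.

(ii) For $s\ge0$, let $\mu_s\propto e^{\langle\zeta_s,x\rangle-s|x|^2/2}\mu$, with $\zeta_s$ chosen to center it. This law minimizes $D(\cdot\|\mu)+\frac s2E|x|^2$ among centered laws. Let $A_s\preceq I/s$ be its covariance, and put $u(s)=d-\operatorname{tr}A_s$. Comparison with $\mu$ gives $D(\mu_s\|\mu)\le su(s)/2$.

Differentiating shows that $2u'$ is the variance of $|x|^2$ under $\mu_s$ after linear regression on $x$. By (Q), and by (i) with a large universal $\lambda$,
$$u'\le4\|A_s\|^2\le4\lambda^2d+\frac{C\,D(\mu_s\|\mu)}{s^2\sqrt\lambda}\le Cd+\frac u{2s}.$$
Since $u(s)=O(s)$ near $0$, integrating $(u/\sqrt s)'$ gives $u(s)\le Cds$.

If $\rho$ is centered, minimality gives $\operatorname{tr}(I-A)\le2D/s+Cds$. Optimizing in $s$ gives $\operatorname{tr}(I-A)\le C\sqrt{dD}$.

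In general, project onto the orthogonal complement of the mean to get $\operatorname{tr}(I-A)\le1+C\sqrt{dD}$. Apply this to $N$-fold products, divide by $N$, and let $N\to\infty$ to remove the $1$. Finally, apply the result on the span of the eigenvectors with eigenvalues below $1$.

(iii) Eigenvalues in $[\frac12,1]$ are handled by (ii). Project onto the $k$-dimensional eigenspace for eigenvalues below $\frac12$. There (ii) gives $k\le CD$, and (S) gives
$$D\ge\min V-h(\rho)\ge-Ck-\tfrac12\log\det A. \qquad∎$$

Now normalize $\Sigma=nI$, so that $\Sigma_i\preceq\kappa I$. By (S), $w\le Cd$. We may therefore assume that $n$ exceeds a constant depending on $\kappa$.

Let $\nu=\prod\mu_i/f_S(0)$ on $\mathcal H$, the law of the summands given $S=0$. Put $D_i=D(\nu_i\|\mu_i)$ and $\mathcal D=\sum D_i$. Since $h(\nu)=\sum E_\nu V_i+\log f_S(0)$,
$$-w=\mathcal D+\mathcal Y(\nu)+\tfrac12\log\det\bar A. \tag{19}$$
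Let $\tilde A_i=\Sigma_i^{-1/2}A_i\Sigma_i^{-1/2}$. Operator concavity of the logarithm and Lemma 8(iii) give
$$\log\det\bar A\ge\frac1n\sum_i\operatorname{tr}(\Sigma_i\log\tilde A_i)\ge-C\kappa\big(\sqrt{d\mathcal D/n}+\mathcal D/n\big).$$

Let $F_0$ be the eigenspace of $\bar A$ for eigenvalues below $\frac12$, of dimension $k_0$. Lemma 8(ii), applied to the marginals on $F_0$, gives
$$\frac{k_0}2\le\frac1n\sum_i\operatorname{tr}(\Sigma_i-A_i)^{F_0}\le C\kappa\sqrt{k_0\mathcal D/n}.$$
So $k_0\le C_\kappa\mathcal D/n$.

Let $F_i$ be the eigenspace of $A_i$ for eigenvalues above $n^{1/10}$. By Lemma 8(i), $\dim F_i\le C_\kappa n^{-1/20}D_i$. Thus $F=(F_0+F_1+\dots+F_n)^\perp$ satisfies the hypotheses of Proposition 6, with $j\le C_\kappa n^{-1/20}\mathcal D$. Lemma 8(i) also gives
$$\|A_i^F\|^2\le C_\kappa d+Cn^{1/5}D_i.$$
Substituting into (19),
$$-w\ge\big(1-C_\kappa n^{-1/20}\log n\big)\mathcal D-C_\kappa\sqrt{d\mathcal D/n}-C_\kappa d/n .$$
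For large $n$ the first coefficient is at least $\frac12$. Minimizing over $\mathcal D\ge0$ gives $w\le C_\kappa d/n$. ∎

## 6. Proof of Theorem 3

After shifting $\theta$ and tilting, we may assume that the law is centered and $y=\hat\theta=0$. Under regularization, the functions $K$ converge pointwise. By convexity they eventually share a lower bound $a|\theta|-a'$ with $a>0$. So the integrals converge, and we may assume that the law is regular. Then $K''$ lies between two positive multiples of $I$.

For variable $(y,Q)$, let $z$ maximize $g$. Put $H=nK''(z)+Q$ and $U=\int e^{g-g(z)}$. Solve
$$dQ=H\,dt,\qquad dy=Hz\,dt+H^{1/2}dB.$$
As before, the solution is global.

The operator $\partial_Q[H]+\frac12\operatorname{tr}(H\nabla_y^2)$ annihilates $\int e^g$. The function $g(z)$ has $y$-gradient $z$, $y$-Hessian $H^{-1}$, and $Q$-derivative $-\frac12\langle Hz,z\rangle$ along $H$. It follows that $e^{td/2}U_t$ is a martingale; it is bounded on bounded time intervals.

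Since $Q_t\to\infty$ uniformly and $K''$ is bounded, $U_t\det(H_t/2\pi)^{1/2}\to1$ uniformly. So the ratio in the theorem equals
$$\lim_{t\to\infty}\mathbb Ee^{-\Lambda_t/2},\qquad \Lambda_t=\log\frac{\det H_t}{\det H_0}-td. \tag{20}$$

Put $R=(nK''(z))^{1/2}H^{-1/2}$, $P=RR^\top\preceq I$ and $p=\operatorname{tr}P$. Let $T$ and $\Xi$ refer to the tilt by $z$, and let $T^*$ be the adjoint of $T$. Applying Itô's formula to $y=nK'(z)+Qz$ gives
$$K''(z)^{1/2}dz=n^{-1/2}R\,dB-\tfrac1{2n}PT^*[P]\,dt .$$
Consequently,
$$H^{-1/2}\,dH\,H^{-1/2}=(I+G)\,dt+\sum_kM_k\,dB_k,$$
where
$$M_k=n^{-1/2}R^\top T[Re_k]R,\qquad G=\tfrac1{2n}R^\top\big(\Xi[P]-T[PT^*[P]]\big)R .$$
If $X$ is symmetric with operator norm at most $1$, then $\|RXR^\top\|^2\le p$. So (1) gives
$$|\operatorname{tr}XG|\le\frac{7p}n,\qquad \sum_k(\operatorname{tr}XM_k)^2\le\frac{8p}n,\qquad \sum_k\|M_k\|^2\le\frac{8p}n .$$

Now $p=d-\operatorname{tr}(H^{-1}Q)$. With $X=I-R^\top R$, Itô's formula gives
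$$d\Lambda=\sum_k\operatorname{tr}M_k\,dB_k+\Big(\operatorname{tr}G-\tfrac12\sum_k\|M_k\|^2\Big)dt,$$
$$dp=\sum_k\operatorname{tr}(XM_k)\,dB_k+\Big(-p+\operatorname{tr}XG-\sum_k\operatorname{tr}XM_k^2\Big)dt .$$
For either sign, the drift of $\pm\Lambda/2+20p/n$ plus half its quadratic variation rate is at most
$$\frac pn\Big[\frac{11}2-20\Big(1-\frac7n\Big)+4\Big(\frac12+\frac{20}n\Big)^2\Big],$$
which is negative for $n\ge25$. Hence $\exp(\pm\Lambda/2+20p/n)$ is a supermartingale, and
$$\mathbb Ee^{\pm\Lambda_t/2}\le e^{20d_{\rm eff}/n}.$$
Since $\mathbb Ee^{-\Lambda_t/2}\,\mathbb Ee^{\Lambda_t/2}\ge1$, both bounds follow from (20). ∎

## 7. Proofs of the corollaries

**Corollary 4(a) and (b).** Marginals and tilts preserve log-concavity. For (a), apply Theorem 1 to $S$ and to $S_2$. For (b), apply Theorem 3 to the integral over $\theta$ and to the integral over $\lambda$ at fixed $\psi$.

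**Corollary 4(c).** We may assume $d/n$ is small. Let $\ell$ be the log-likelihood, $\hat\theta_\psi$ the constrained maximizer and $\jmath=nK''$. Recall from [1] that $r^*=r+r^{-1}\log(q/r)$, where
$$r=\operatorname{sgn}(\hat\psi-\psi)\sqrt{2\{\ell(\hat\theta)-\ell(\hat\theta_\psi)\}},\qquad q=(\hat\psi-\psi)\left(\frac{\det\jmath(\hat\theta)}{\det\jmath_{\lambda\lambda}(\hat\theta_\psi)}\right)^{1/2}.$$
Fix $S_2$, and put $x=S_1/n$ and $\mathcal I(x)=r^2/(2n)$. Then $\mathcal I'=\hat\psi-\psi$. By (a) and a change of variables, $r$ has conditional density
$$\varphi(r)\,(r/q)\,e^{O(d/n)},$$
where $\varphi$ is the standard normal density.

Let $A(x)=K''(\hat\theta)$ and $v=A^{-1/2}e_1$, so that $\mathcal I''=|v|^2$. Differentiation gives
$$A^{-1/2}A'A^{-1/2}=T[v],\qquad A^{-1/2}A''A^{-1/2}=\Xi[vv^\top]-T[T[v]v].$$
By (1), for $k=1,2$,
$$|\mathcal I^{(k+2)}|\le C(\mathcal I'')^{1+k/2},\qquad |(\log\det A)^{(k)}|\le C\sqrt d\,(\mathcal I'')^{k/2}.$$

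Shift and rescale the first coordinate so that $\mathcal I$ is minimized at $0$ and $\mathcal I''(0)=1$. This leaves $r$ and $q$ unchanged. Since $\mathcal I$ tends to infinity at any finite endpoint of its domain, the bounds show that it is defined on $[-c,c]$, with $\frac12\le\mathcal I''\le2$ there. We have
$$\log\frac qr=\log\frac{|\mathcal I'|}{\sqrt{2\mathcal I}}+\frac12\log\frac{\det A(x)}{\det A(0)} .$$
As a function of $r/\sqrt n$, this vanishes at $0$, and its first two derivatives are $O(\sqrt d)$ on a universal interval. So for $|r|\le c\sqrt n$,
$$r^*-r=O(\sqrt{d/n}),\qquad dr^*/dr=1+O(\sqrt d/n).$$
Finally, $\varphi(r)\,r/q=\varphi(r^*)e^{(r^*-r)^2/2}$. The conditional law of $r^*$ therefore dominates $e^{-Cd/n}\varphi$ on $[-c\sqrt n/2,\,c\sqrt n/2]$. The normal mass outside this interval is $O(1/n)$, which proves (c). ∎

**Corollary 5.** Marcus, Spielman and Srivastava [16, Corollary 1.5] proved the following. If $\sum u_ju_j^\top=I$ and $|u_j|^2\le h_*$, then for every $n$ the indices can be split into $n$ sets, each satisfying
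$$\sum u_ju_j^\top\preceq(n^{-1/2}+h_*^{1/2})^2I.$$
Tilt and standardize the summands, and take $h_*=\max h_j$ and $n=\lfloor1/h_*\rfloor$. The group sums satisfy Theorem 2 with $\kappa=4$. Hence $|w|\le Cd/n\le2Cdh_*$. ∎
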